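\documentclass[fleqn,12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\halmos}{\hfill$\Box$}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\halmos\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathbb{V}{\rm ar}}
\newcommand{\cov}{\mathbb{C}{\rm ov}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Gumbel law is extremal for suprema of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the distribution function of the supremum of a centered Gaussian process with unit variance. We prove that $F(u+y/u)\le F(u)^{\exp(-y)}+o(1)$ for $y\ge0$, as $u\to\infty$, uniformly over all covariances. For nonnegative correlations the inequality has an exact form: $\log F(u)/\log\Phi(u)$ is nondecreasing. We deduce a necessary and sufficient condition for convergence to the Gumbel law on the classical scale. We also obtain the sharp constants in the lower bound for the variance of the supremum and in Nazarov's anti-concentration inequality. Finally, the known asymptotics of the supremum over a heavy-tailed random interval turn out to be upper bounds for every stationary process.
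\end{abstract}

\section{Introduction}\label{s.intro}

Consider a centered stationary Gaussian process $\{X(t):t\ge0\}$ with continuous paths, unit variance and covariance $r$, and put $m(u):=1/\pr(\sup_{s\in[0,1]}X(s)>u)$. The basic limit theorem on its extremes, due to Pickands and Berman (see \cite[Chapter 12]{LLR}), states that
\begin{equation}\label{expo}
 \lim_{u\to\infty}\pr\Big(\sup_{s\in[0,xm(u)]}X(s)\le u\Big)=e^{-x}\quad\mbox{for all }x>0,
\end{equation}
if $1-r(t)$ is of power type at zero and $r(t)\log t\to0$ at infinity. In other words, the supremum over a long interval has Gumbel fluctuations on the scale $1/u$. Arendarczyk and D\c{e}bicki \cite{AD} derived from (\ref{expo}) the exact tail of the supremum over an independent heavy-tailed interval. Slower decay of $r$ produces other limits and other tails \cite{MY,TH,LM}, and each of these results is tied to a particular class of covariances.

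This paper asks what remains true when nothing is assumed about the covariance, not even stationarity. We show that one half of the Gumbel law always survives. If $F$ is the distribution function of the supremum $M$ of any centered Gaussian process with unit variance, then
\begin{equation}\label{main}
 F'(u)\le u\Big(F(u)\log\frac1{F(u)}+o(1)\Big),
\end{equation}
where the $o(1)$ is the same for all processes. Equality in (\ref{main}) is the differential equation of the Gumbel law. This law is therefore the most concentrated one that a Gaussian supremum can have, and convergence to it can be read off from a single number.

Earlier results of this generality give the order of the fluctuations, but not their sharp size or shape. Nazarov's inequality \cite{KOS,CCK17} bounds the density of a maximum of $n$ variables by $\sqrt{2\log n}+2$; see \cite{CCK15,Gie,Vij} for dimension-free and scale-free versions. Ding, Eldan and Zhai \cite{DEZ} proved that $(\E M)^2\,\var M$ is bounded below by an absolute constant. From (\ref{main}) we get the asymptotically optimal constants, $1/e$ and $\pi^2/6$. Slepian's inequality \cite{Sle} and the recent comparison of Mulgund \cite{Mul} order Gaussian maxima by size, whereas our results order them by spread. The closest exact result that we know is Neeman's noise stability theorem \cite{Nee}, which implies inequality (\ref{copula}) below for integer exponents.

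The proof starts from the representation of entropy along a Brownian motion, as used by F\"ollmer and Lehec \cite{Leh}. We rewrite it in terms of the point where the maximum is attained, and compare that point with a single normal variable. This suffices for nonnegative correlations. For arbitrary signs we also prove that nearly maximal points are asymptotically nonnegatively correlated (Lemma \ref{l.pos}). This is an analogue of Talagrand's positivity principle for spin glasses \cite{Tal} that needs no perturbation of the process. Its proof couples two copies of the process, in the spirit of Guerra and Toninelli \cite{GT} and of product inequalities for the Wills functional (on which see \cite{Vit}).

Section \ref{s.notation} fixes the notation, Section \ref{s.results} states the results, and Section \ref{s.proofs} contains the proofs.

\section{Notation}\label{s.notation}

We call $\{X(t):t\in S\}$ {\it standard} if it is an a.s.\ bounded centered Gaussian process with unit variance, indexed by a countable set. A continuous process on a compact interval is identified with its restriction to a countable dense subset. We write $M:=\sup_{t\in S}X(t)$, and denote by $F$ and $Q$ the distribution function and the quantile function of $M$. Only Theorem \ref{th.exact} and Corollary \ref{c.slepian} use the assumption
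\begin{itemize}
\item[{\bf P}] $\cov(X(s),X(t))\ge0$ for all $s,t\in S$.
\end{itemize}
For a random length $T\ge0$ we keep two labels from \cite{AD}:
\begin{itemize}
\item[{\bf D2}] $t\mapsto\pr(T>t)$ is regularly varying with index $-\lambda$, where $\lambda\in(0,1)$;
\item[{\bf D3}] $t\mapsto\pr(T>t)$ is slowly varying (we then put $\lambda=0$).
\end{itemize}
By $\N$ we denote a standard normal variable, with density $\phi$, distribution function $\Phi$ and tail $\Psi=1-\Phi$. By $\mathcal G$ we denote a Gumbel variable, $\pr(\mathcal G\le y)=\exp(-e^{-y})$. Let $x^\pm:=\max(\pm x,0)$ and
\[
 J(p):=p\log\frac1p,\qquad \psi(y):=\frac{\phi(y)}{\Phi(y)},\qquad w(y):=\frac{J(\Phi(y))}{\phi(y)},
\]
with $J(0)=0$. Recall that $J\le1/e$, and that $\psi(y)=-\E[\N\mid\N\le y]$ is decreasing and at most $1+y^-$.

\section{Main results}\label{s.results}

We first treat nonnegative correlations, for which there is no error term.

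\begin{Theorem}\label{th.exact}
Let $\{X(t):t\in S\}$ be a standard process that satisfies {\bf P}. Then the function
\[
 u\mapsto\frac{\log F(u)}{\log\Phi(u)}
\]
is finite and nondecreasing on $\R$. More generally, for each $p:S\to(0,1)$ and each real $\theta\ge1$,
\begin{equation}\label{copula}
 \pr\big(\Phi(X(t))\le p(t)^\theta,\ t\in S\big)\ge\pr\big(\Phi(X(t))\le p(t),\ t\in S\big)^\theta .
\end{equation}
\end{Theorem}

\begin{Rem}\rm
The ratio in Theorem \ref{th.exact} is the number of independent variables whose maximum would stay below $u$ with probability $F(u)$. The theorem says that this effective number grows with the level. Assumption {\bf P} cannot be dropped: for two negatively correlated variables the ratio exceeds $2$ at $u=0$ and tends to $2$ as $u\to\infty$.
\end{Rem}

Let $Q^*_n(p):=\Phi^{-1}(p^{1/n})$ be the quantile function of the maximum of $n$ independent standard normal variables. Under {\bf P}, Slepian's inequality gives $Q\le Q_n^*$ when $|S|=n$. The spacings of the quantiles are ordered as well.

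\begin{Corollary}\label{c.slepian}
Suppose that $|S|=n$ and {\bf P} holds. Then
\[
 Q(q)-Q(p)\ge Q^*_n(q)-Q^*_n(p)\quad\mbox{for all }0<p<q<1 .
\]
In particular, under {\bf P} the variance of $M$ is smallest for independent variables.
\end{Corollary}

Our main theorem allows arbitrary correlations and a nonnegative trend.

\begin{Theorem}\label{th.main}
There is a nonincreasing function $\varepsilon:[1,\infty)\to[0,2]$, tending to zero, with the following property. Let $\{X(t):t\in S\}$ be any standard process, let $\mu:S\to[0,\infty)$ be bounded, and let $F$ be the distribution function of $\sup_{t\in S}(X(t)+\mu(t))$. Then $F$ is locally Lipschitz on $[1,\infty)$ and
\begin{equation}\label{diff}
 F'(u)\le u\big(J(F(u))+\varepsilon(u)\big)\quad\mbox{for almost all }u\ge1 .
\end{equation}
Consequently, for each $y\ge0$,
\begin{equation}\label{int}
 F(u+y/u)\le F(u)^{\exp(-y)}+o(1)
\end{equation}
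as $u\to\infty$, uniformly in $X$ and $\mu$.
\end{Theorem}

The proof is by compactness and gives no rate for $\varepsilon(u)$. The next result spells out the extremal role of the Gumbel law and identifies the case of equality.

\begin{Theorem}\label{th.gumbel}
Let $M_n$ be suprema of arbitrary standard processes, with quantile functions $Q_n$ and with $u_n:=\E M_n\to\infty$. Let $M_n'$ be an independent copy of $M_n$ and fix $c>0$.
\begin{itemize}
\item[(i)] For $0<p<q<1$,
\[
 \liminf_{n\to\infty}u_n\big(Q_n(q)-Q_n(p)\big)\ge\log\frac{\log p}{\log q}.
\]
\item[(ii)] We have
\[
 \liminf_{n\to\infty}u_n^2\,\var M_n\ge\frac{\pi^2}6,\qquad
 \limsup_{n\to\infty}\pr(u_n|M_n-M_n'|\le c)\le\tanh\frac c2 .
\]
\item[(iii)] There are constants $b_n$ such that $u_n(M_n-b_n)$ converges in law to $\mathcal G$ if and only if
\[
 \pr(u_n|M_n-M_n'|\le c)\to\tanh\frac c2 .
\]
This is the case whenever $u_n^2\,\var M_n\to\pi^2/6$.
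\end{itemize}
\end{Theorem}

\begin{Rem}\rm
Independent variables attain all the bounds in (i) and (ii). For a continuous stationary process with $r(t)\to0$, the mean of the supremum over $[0,t]$ is asymptotic to $\sqrt{2\log t}$ (see \cite{Pic}). Part (iii) then characterizes Gumbel convergence on the classical scale, with no condition on $r$ at zero and no rate at infinity. The criterion concerns the law of the supremum; we do not claim an explicit criterion in terms of $r$.
\end{Rem}

\begin{Corollary}\label{c.nazarov}
As $n\to\infty$,
\[
 \sup\ \frac{\pr(\xi_k\le x_k+\delta,\ k\le n)-\pr(\xi_k\le x_k,\ k\le n)}{\delta}
 =\frac{\sqrt{2\log n}}{e}\,(1+o(1)),
\]
where the supremum is over $\delta>0$, $x\in\R^n$ and centered Gaussian vectors $(\xi_1,\dots,\xi_n)$ with all variances at least $1$.
\end{Corollary}

Geometrically, a cube has asymptotically the largest Gaussian surface area among polytopes with a given number of facets, in any dimension.

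By Jensen's inequality, the law of $\mathcal G+Z$ with $Z$ independent of $\mathcal G$ satisfies $F'\le J(F)$. One might suspect that such a decomposition lies behind Theorem \ref{th.main}. In general it does not.

\begin{Ex}\rm
Let $n\Psi(b_n)=1$. Choose $N=N(n)$ with $b_N\sim b_n^3$ and put $\beta=(\sqrt2-1)b_n/b_N$. For independent standard normal $g_1,\dots,g_n,g'_1,\dots,g'_N$, let $M_n$ be the maximum of the variables
\[
 (g_i+g_j)/\sqrt2\quad(i<j),\qquad \sqrt{1-\beta^2}\,g_i+\beta g'_l\quad(i\le n,\ l\le N).
\]
The maximum of the second group equals $\max_ig_i+(\sqrt2-1)b_n+o_{\pr}(1/b_n)$. Let $\xi_1>\xi_2$ be the two largest points of a Poisson process with intensity $e^{-y}dy$. With $u=\sqrt2\,b_n$, the variable $u(M_n-u)$ converges in law to $\max(\xi_1+\xi_2,\sqrt2\,\xi_1)$. The distribution function of this limit equals $\exp(-e^{-y/\sqrt2})$ for $y\le0$ and is strictly smaller for $y>0$, so it is not real analytic. But for $c>0$ the distribution function of $c\,\mathcal G+Z$ is a Laplace transform in $e^{-y/c}$, hence analytic. Thus the limit has no Gumbel component of any scale.
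\end{Ex}

We end by returning to suprema over a random interval.

\begin{Theorem}\label{th.random}
Let $\{X(t):t\ge0\}$ be any centered stationary Gaussian process with unit variance and continuous paths, and let $T\ge0$ be independent of it.
\begin{itemize}
\item[(i)] For each $x>0$, \ $\liminf_{u\to\infty}\pr(\sup_{s\in[0,xm(u)]}X(s)\le u)\ge e^{-x}$.
\item[(ii)] If $\E T=\infty$, then, as $u\to\infty$,
\[
 \pr\Big(\sup_{s\in[0,T]}X(s)>u\Big)\le\E\big(1-e^{-T/m(u)}\big)(1+o(1)).
\]
Under {\bf D2} or {\bf D3} the right side is $\Gamma(1-\lambda)\pr(T>m(u))(1+o(1))$.
\item[(iii)] If $T$ satisfies {\bf D2}, then the bound in (ii) is an asymptotic equality if and only if (\ref{expo}) holds.
\end{itemize}
\end{Theorem}

\begin{Rem}\rm
Theorems 3.2 and 3.3 of \cite{AD} give equality in (ii) under the conditions of Pickands and Berman. Their formulas are thus the worst case over all stationary Gaussian processes. In \cite[Lemma 4.3]{AD} the bound (i) is derived from Slepian's inequality, a step that needs $r\ge0$; part (i) supplies it for covariances of either sign.
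\end{Rem}

\section{Proofs}\label{s.proofs}

The work is done in finite dimension, in five lemmas. A {\it system} consists of linearly independent unit vectors $s_1,\dots,s_n\in\R^n$ and real numbers $h_1,\dots,h_n$. We put
\[
 r_{jk}:=\ip{s_j}{s_k},\qquad M(z):=\max_k\big(\ip{s_k}{z}-h_k\big).
\]
Let $g$ be a standard Gaussian vector in $\R^n$. For a system, $F$ and $f$ denote the distribution function and the density of $M(g)$. The maximizing index is a.s.\ unique, and on the event that it equals $k$ the variable $M(g)$ has the continuous density
\[
 f_k(x)=\phi(x+h_k)\,\pr\big(\ip{s_j-r_{jk}s_k}{g}\le(1-r_{jk})x+h_j-r_{jk}h_k,\ j\ne k\big).
\]
Thus $f=\sum_kf_k$ and $f_k(x)=\partial F(x)/\partial h_k$.

The first lemma is the classical argument behind Nazarov's inequality; see \cite{CCK15,CCK17}.

\begin{Lemma}\label{l.naz}
The function $f_k(x)/\phi(x+h_k)$ is nondecreasing. For $R\ge0$ and all $x$,
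\[
 \sum_{k:\,x+h_k\le R}f_k(x)\le R+1 .
\]
\end{Lemma}
\begin{proof}
The first claim holds because $r_{jk}\le1$. It implies
\[
 1\ge\sum_k\int_x^\infty f_k(y)\,dy\ge\sum_kf_k(x)\frac{\Psi(x+h_k)}{\phi(x+h_k)},
\]
and $\phi(y)/\Psi(y)=\psi(-y)\le R+1$ for $y\le R$.
\end{proof}

For $\sigma\in(0,1)$, let $Z$, $W^1$, $W^2$ be independent centered Gaussian vectors in $\R^n$ with covariances $(1-\sigma^2)I$, $I$, $I$. Put $g^i:=Z+\sigma W^i$ and $M^i:=M(g^i)$. Let $\kappa$ be the maximizing index for $g^1$, and let $\mathcal F$ be the $\sigma$-field generated by $(Z,W^1)$. Define
\[
 \eta:=\ip{s_\kappa}{W^1},\qquad\zeta:=\ip{s_\kappa}{W^2},\qquad C:=\{M^2\le M^1\},
\]
\[
 U:=\pr(C\mid\mathcal F),\qquad D_\sigma:=-\E[\zeta1_C\mid\mathcal F]/U .
\]
Given $\mathcal F$, the variable $\zeta$ is standard normal. Since $W^1-\sigma g^1$ is independent of $g^1$ and has covariance $(1-\sigma^2)I$, we can write
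\begin{equation}\label{eta}
 \eta=\sigma(M^1+h_\kappa)+\sqrt{1-\sigma^2}\,\N,\quad\mbox{with $\N$ independent of }g^1 .
\end{equation}

\begin{Lemma}\label{l.ent}
The variable $U$ is uniform on $(0,1)$, and $\E D_\sigma^2\le2$. For each bounded interval $A$ we have $\E[D_\sigma;M^1\in A]\ge0$ and
\begin{equation}\label{ent}
 \int_AJ(F(x))\,dx=\int_0^1\E[D_\sigma;M^1\in A]\,d\sigma .
\end{equation}
\end{Lemma}
\begin{proof}
Given $Z$, the variables $M^1,M^2$ are independent with the same continuous law, so $U$ is uniform. Jensen's inequality gives $e^{aD_\sigma}\le e^{a^2/2}/U$ for all real $a$. Hence $D_\sigma^2\le2\log(1/U)$, and $\E D_\sigma^2\le2$.

Let $F_\sigma(z,x):=\pr(M(z+\sigma g)\le x)\in(0,1)$, and let $B$ be a Brownian motion in $\R^n$. The martingale $F_{\sqrt{1-t}}(B_t,x)$ starts at $F(x)$ and tends to $0$ or $1$ as $t\uparrow1$. We have $J(0)=J(1)=0$ and $J''(p)=-1/p$. It\^o's formula and the substitution $t=1-\sigma^2$ therefore give
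\begin{equation}\label{ito}
 J(F(x))=\int_0^1\sigma\,\E\frac{|\nabla_zF_\sigma(Z,x)|^2}{F_\sigma(Z,x)}\,d\sigma .
\end{equation}
Let $f_{\sigma,k}(z,\cdot)$ be the density of $M(z+\sigma g)$ on the event that its maximizing index is $k$. Differentiating in the thresholds, and then in the Gaussian kernel, we get two expressions for the gradient:
\[
 \nabla_zF_\sigma=-\sum_kf_{\sigma,k}\,s_k,\qquad\sigma\nabla_zF_\sigma=\E[g;M(z+\sigma g)\le x].
\]
Their scalar product yields
\[
 \sigma\frac{|\nabla_zF_\sigma|^2}{F_\sigma}=-\sum_kf_{\sigma,k}(z,x)\,\E\big[\ip{s_k}{g}\,\big|\,M(z+\sigma g)\le x\big].
\]
Put $z=Z$, integrate over $x\in A$ and take expectations. The right side becomes $\E[D_\sigma;M^1\in A]$, which is therefore nonnegative. Now (\ref{ent}) follows from (\ref{ito}).
\end{proof}

Next we remove the negative dependence of the second copy on $\zeta$. Let
\[
 \widetilde M:=\max_j\big(\ip{s_j}{g^2}-h_j+\sigma r^-_{j\kappa}\zeta\big),\qquad\widetilde C:=\{\widetilde M\le M^1\},
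\]
and define $\widetilde U$, $\widetilde D_\sigma$ as above with $\widetilde C$ in place of $C$. If all $r_{jk}\ge0$, then $\widetilde D_\sigma=D_\sigma$.

\begin{Lemma}\label{l.comp}
We have $\widetilde D_\sigma\ge\psi(\eta)$ a.s. Moreover,
\begin{equation}\label{wrep}
 w(y)=\int_0^1\E\,\psi\big(\sigma y+\sqrt{1-\sigma^2}\,\N\big)\,d\sigma ,
\end{equation}
so that $w$ is nonincreasing.
\end{Lemma}
\begin{proof}
Condition on $\mathcal F$ and write $W^2=\zeta s_\kappa+W^\perp$, with $W^\perp$ independent of $\zeta$. The $j$th term in $\widetilde M$ is a function of $W^\perp$ plus $\sigma r^+_{j\kappa}\zeta$. The $\kappa$th term equals $M^1+\sigma(\zeta-\eta)$. Hence
\[
 \pr(\widetilde C\mid\mathcal F,\zeta)=1_{\{\zeta\le\eta\}}\,\ell(\zeta)
\]
for a positive nonincreasing function $\ell$. Under the normal law conditioned on $\zeta\le\eta$, the variables $\zeta$ and $\ell(\zeta)$ have nonpositive covariance. This gives $\widetilde D_\sigma\ge\psi(\eta)$.

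For $n=1$ and $h_1=0$ we have $D_\sigma=\psi(\eta)$ and $F=\Phi$. Then (\ref{eta}) and (\ref{ent}) give (\ref{wrep}), both sides being continuous in $y$.
\end{proof}

The following lemma is the positivity principle. Here and in Lemma \ref{l.key} we consider an arbitrary sequence of systems together with a sequence of numbers $u\to\infty$, and we suppress the index of the sequence.

\begin{Lemma}\label{l.pos}
Fix $t_0,K,\delta>0$. Let $g^1,g^2$ be jointly Gaussian standard vectors with cross-covariance $(1-t_0/u^2)I$, and put $Y_k^i:=u(\ip{s_k}{g^i}-h_k)$. Let $\mathcal B$ be the event that $\max_{i,k}Y_k^i\le K$ and that there are $j,k$ with
\[
 Y_j^1\ge-K,\qquad Y_k^2\ge-K,\qquad r_{jk}\le-\delta .
\]
Then $\pr(\mathcal B)\to0$.
\end{Lemma}
\begin{proof}
Add an index $0$ with $s_0=0$ and $Y_0^i=-K$, so that $r_{0k}=r_{j0}=0$. Let $V^i:=\max_{k\ge0}Y_k^i$, attained at $\kappa^i$. Passing to a subsequence, we may assume that $V^1$ converges in law to a variable $V$ with values in $[-K,\infty]$. Fix $\theta>0$ and $K'\ge K$, and put
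\[
 \tau:=\pr(K'\le V<\infty),\qquad\mathcal M:=\{V^1\le K',\ V^2\le K'\}.
\]
For $0<t\le u^2$, let $\E_t$ denote expectation when the cross-covariance is $\rho I$, with $\rho=1-t/u^2$. The law of each $V^i$ does not depend on $t$. For $0\le\vartheta\le\theta$ let
\[
 \Xi_\vartheta:=\max_{j,k\ge0}\big(Y_j^1+Y_k^2-\vartheta r_{jk}\big).
\]
Then $\Xi_0=V^1+V^2$ and $|\Xi_\vartheta-\Xi_0|\le\theta$. For a small parameter $a\in(0,1)$ put
\[
 \gamma(z):=e^{z-z^2},\qquad\chi(z):=\int_0^z\gamma(ay)\,dy,\qquad t_1:=t_0+\theta/a .
\]
We shall use that $\gamma(0)=\gamma'(0)=1$, and that $\gamma,\gamma'$ are bounded and vanish at infinity. Write $A\lesssim B$ if $\limsup_{a\to0}\limsup_{u\to\infty}(A-B)\le0$. The letter $c$ stands for absolute constants.

Outside $\mathcal M$, for any $K''>K'$, either some $V^i$ lies in $[K',K'']$ or $\Xi_0\ge K''-K$. Letting $u\to\infty$ and then $K''\to\infty$, we obtain
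\begin{equation}\label{tail}
 \sup_t\,\E_t\Big[\sup_{|z-\Xi_0|\le\theta}\big(\gamma(az)+|\gamma'(az)|\big);\mathcal M^c\Big]\lesssim c\tau .
\end{equation}
On $\mathcal M$ we have $|az|\le a(2K'+\theta)$ whenever $|z-\Xi_0|\le\theta$, and this bound tends to $0$ with $a$.

{\it Step 1.} We show that
\begin{equation}\label{step1}
 \E_{t_0}\chi(\Xi_\theta)-\E_{t_1}\chi(\Xi_0)\lesssim c\theta\tau .
\end{equation}
For $\beta\ge1$ define
\[
 \Xi:=\frac1\beta\log\sum_{j,k\ge0}e^{\beta(Y_j^1+Y_k^2-\vartheta r_{jk})},\qquad
 p_{jk}:=e^{\beta(Y_j^1+Y_k^2-\vartheta r_{jk}-\Xi)},
\]
\[
 \bar r:=\Big\langle\sum_{j,k}p_{jk}s_j,\sum_{j,k}p_{jk}s_k\Big\rangle,\qquad\Sigma:=\sum_{j,k}p_{jk}r_{jk}-\bar r .
\]
For a smooth function $\Theta(g^1,g^2)$ with bounded derivatives, Gaussian interpolation gives $\frac d{d\rho}\E\Theta=\E\sum_l\partial^2\Theta/\partial g^1_l\partial g^2_l$. Therefore
\begin{equation}\label{der}
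 \begin{split}
 \partial_t\,\E_t\chi(\Xi)&=-\E_t\big[\chi''(\Xi)\,\bar r+\beta\chi'(\Xi)\,\Sigma\big],\\
 \partial_\vartheta\,\E_t\chi(\Xi)&=-\E_t\big[\chi'(\Xi)(\bar r+\Sigma)\big].
 \end{split}
\end{equation}
Let $\Delta:=\ip{s_j-s_{j'}}{s_k-s_{k'}}$. Exchanging $k$ and $k'$ changes the sign of $\Delta$, so
\[
 \Sigma=\frac12\sum_{j,k,j',k'}p_{jk}p_{j'k'}\Delta=\frac14\sum_{j,k,j',k'}\big(p_{jk}p_{j'k'}-p_{jk'}p_{j'k}\big)\Delta .
\]
Since $p_{jk}p_{j'k'}=e^{-\beta\vartheta\Delta}p_{jk'}p_{j'k}$, every term of the last sum is nonpositive. Hence $\Sigma\le0$, with equality for $\vartheta=0$.

Along the line $\vartheta=a(t_1-t)$, $t_0\le t\le t_1$, we now get from (\ref{der}) and $|\bar r|\le1$ that
\[
 \frac d{dt}\E_t\chi(\Xi)=\E_t\big[(a\chi'-\chi'')(\Xi)\,\bar r-(\beta-a)\chi'(\Xi)\,\Sigma\big]\ge-a\,\E_t\big|(\gamma-\gamma')(a\Xi)\big| .
\]
Integrate over $[t_0,t_1]$ and let $\beta\to\infty$, so that $\Xi\to\Xi_\vartheta$ uniformly. The left side of (\ref{step1}) is then at most $\theta\sup_{t,\vartheta}\E_t|(\gamma-\gamma')(a\Xi_\vartheta)|$. As $(\gamma-\gamma')(0)=0$, this and (\ref{tail}) prove (\ref{step1}).

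{\it Step 2.} We show that
\begin{equation}\label{step2}
 \E_{t_1}\chi(\Xi_0)-\E_{t_0}\chi(\Xi_0)\lesssim c\theta\tau .
\end{equation}
By (\ref{der}) with $\vartheta=0$ and $\beta\to\infty$, the left side equals
\[
 -a\int_{t_0}^{t_1}\E_t\big[\gamma'(a\Xi_0)\,r_{\kappa^1\kappa^2}\big]\,dt .
\]
The contribution of $\mathcal M^c$ is $\lesssim c\theta\tau$ by (\ref{tail}).

To bound the contribution of $\mathcal M$, condition on $g^1$. We may assume that $\kappa^1\ne0$, since otherwise $r_{\kappa^1\kappa^2}=0$. Write
\[
 g^2=\rho g^1+\sqrt{1-\rho^2}\,(\xi s_{\kappa^1}+W^\perp),
\]
with $\xi$ standard normal and independent of $W^\perp$. As a function of $\xi$, the variable $V^2$ is convex, is at least $-K$, and has slope $u\sqrt{1-\rho^2}\,r_{\kappa^1\kappa^2}$. Its total variation on the interval where $V^2\le K'$ is at most $4K'$. Since $\phi\le1/2$ and $u^2(1-\rho^2)\ge t$, we obtain
\[
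 \E_t\big[|r_{\kappa^1\kappa^2}|;\mathcal M\big]\le2K'/\sqrt t .
\]
So $\mathcal M$ contributes at most $cK'a\sqrt{t_1}$, which tends to $0$ with $a$. This proves (\ref{step2}).

{\it Step 3.} The pair $(\kappa^1,0)$ shows that $\Xi_\theta\ge V^1-K$, so $\Xi_\theta-\Xi_0\ge-2K'$ on $\mathcal M$. On $\mathcal B\subset\mathcal M$ we have $\Xi_\theta-\Xi_0\ge\delta\theta-4K$. Using $\gamma(0)=1$ on $\mathcal M$ and (\ref{tail}) outside $\mathcal M$, we get
\[
 \delta\theta\,\pr(\mathcal B)-4K'-c\theta\tau\lesssim\E_{t_0}\big[\chi(\Xi_\theta)-\chi(\Xi_0)\big].
\]
Together with (\ref{step1}) and (\ref{step2}) this gives
\[
 \delta\limsup_{u\to\infty}\pr(\mathcal B)\le4K'/\theta+c\tau .
\]
Let $\theta\to\infty$, and then $K'\to\infty$, so that $\tau\to0$.
\end{proof}

\begin{Lemma}\label{l.key}
If the systems satisfy $\max_kh_k\le u$, then
\[
 \limsup_{u\to\infty}\Big(\frac{f(0)}u-J(F(0))\Big)\le0 .
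\]
\end{Lemma}
\begin{proof}
Fix $b\in(0,1)$ and let $\mathcal I:=\{0\le M^1\le b/u\}$. Its probability $F(b/u)-F(0)$ does not depend on $\sigma$. In the first two steps we fix $v>0$ and take $\sigma=v/u$. By (\ref{eta}), on $\mathcal I$ we have
\[
 \eta\le\eta^*:=v(1+b/u^2)+\sqrt{1-\sigma^2}\,\N ,
\]
and $\eta^*$ is independent of $\mathcal I$.

{\it Step 1.} We prove that $\pr(\mathcal I\cap(C\triangle\widetilde C))\to0$. Fix $R,\delta>0$, and let $\mathcal B$ be the event of Lemma \ref{l.pos} with $t_0=v^2$ and $K=1+2vR$. In the notation of that lemma,
\[
 uM^2=\max_jY_j^2,\qquad u\widetilde M=\max_j\big(Y_j^2+vr^-_{j\kappa}\zeta\big).
\]
Suppose that $\mathcal I$ and $C\triangle\widetilde C$ occur and that $|\zeta|\le R$. The two maxima differ by at most $vR$, and $uM^1\in[0,1]$ lies between them. Hence $uM^2\le K$, and both maxima are attained at indices $j$ with $Y_j^2\ge-2vR$. Outside $\mathcal B$ such indices satisfy $r_{j\kappa}>-\delta$, and then
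\[
 |M^2-M^1|\le|M^2-\widetilde M|\le\sigma\delta R .
\]
Given $Z$ and $W^2$, the variable $M^1/\sigma$ is the maximum, evaluated at $W^1$, of the system with thresholds $h_k'=(h_k-\ip{s_k}{Z})/\sigma$. Also $\eta=M^1/\sigma+h'_\kappa$. Lemma \ref{l.naz} therefore gives
\[
 \pr\big(|M^2-M^1|\le\sigma\delta R,\ \eta\le R\big)\le2\delta R(R+1).
\]
Since $\pr(\mathcal B)\to0$, we conclude that
\[
 \limsup_{u\to\infty}\pr\big(\mathcal I\cap(C\triangle\widetilde C)\big)\le2\Psi(R)+\Psi(R-v)+2\delta R(R+1).
\]
Let $\delta\to0$ and then $R\to\infty$.

{\it Step 2.} Put $\Delta:=\pr(C\triangle\widetilde C\mid\mathcal F)$. By Step 1, $1_{\mathcal I}\Delta\to0$ in probability. We have
\[
 |U-\widetilde U|\le\Delta,\qquad|UD_\sigma-\widetilde U\widetilde D_\sigma|\le\sqrt\Delta,\qquad|UD_\sigma|\le1 .
\]
As $U$ is uniform, it follows that $1_{\mathcal I}(D_\sigma-\widetilde D_\sigma)\to0$ in probability. By Lemma \ref{l.comp}, $\widetilde D_\sigma\ge\psi(\eta^*)$ on $\mathcal I$. Thus $1_{\mathcal I}(\psi(\eta^*)-D_\sigma)^+$ tends to $0$ in probability. It is bounded in $L^2$ by Lemma \ref{l.ent}, so it tends to $0$ in $L^1$. Hence
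\begin{equation}\label{fixedv}
 \E[D_{v/u};\mathcal I]\ge\pr(\mathcal I)\,\E\psi(v+\N)-o(1).
\end{equation}

{\it Step 3.} By (\ref{ent}),
\[
 u\int_0^{b/u}J(F(x))\,dx=\int_0^u\E[D_{v/u};\mathcal I]\,dv ,
\]
and the integrand on the right is nonnegative. Moreover,
\[
 \int_0^\infty\E\psi(v+\N)\,dv=\E[-\log\Phi(\N)]=1 .
\]
Apply (\ref{fixedv}) and Fatou's lemma along any subsequence on which $\pr(\mathcal I)$ converges. This gives
\begin{equation}\label{window}
 \pr(\mathcal I)\le u\int_0^{b/u}J(F(x))\,dx+o(1).
\end{equation}
For $u\ge2$ and $0\le x\le b/u$, Lemma \ref{l.naz} and the bound $h_k\le u$ yield
\[
 e^{-2b}f(0)\le f(x)\le2u .
\]
In particular $|F(x)-F(0)|\le2b$. If $\omega$ is the modulus of continuity of $J$ on $[0,1]$, then (\ref{window}) implies
\[
 e^{-2b}f(0)/u\le J(F(0))+\omega(2b)+o(1).
\]
Since $f(0)/u$ is bounded, it remains to let $b\to0$.
\end{proof}

We pass from systems to processes as follows. For finite $S$, replace $X(t)$ by $\sqrt{1-\delta}\,X(t)+\sqrt\delta\,\N_t$, with independent standard normal $\N_t$. The new vector is nondegenerate, so it has the law of $(\ip{s_k}{g})_k$ for some system, and it satisfies {\bf P} if $X$ does. Its joint distribution function converges pointwise as $\delta\to0$, because the marginals of $X$ are continuous. A countable $S$ is then reached by a monotone limit over finite subsets. We refer to these two steps as {\it approximation}.

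\subsection{Proof of Theorem \ref{th.exact}}

Take a system with all $r_{jk}\ge0$. By Lemmas \ref{l.ent} and \ref{l.comp} and by (\ref{eta}), for each bounded interval $A$,
\[
 \int_AJ(F(x))\,dx\ge\E\big[w(M^1+h_\kappa);M^1\in A\big]=\int_A\sum_kw(x+h_k)f_k(x)\,dx .
\]
The integrands are continuous, so
\begin{equation}\label{exact}
 \sum_kw(h_k)f_k(0)\le J(F(0)).
\end{equation}
Now let $h_k=h_k(\theta):=\Phi^{-1}(p_k^\theta)$, for which $\theta h_k'(\theta)=-w(h_k)$. Let $\Lambda(\theta)$ be the corresponding value of $-\log F(0)$. By (\ref{exact}),
\[
 \theta\Lambda'(\theta)=\frac1{F(0)}\sum_kw(h_k)f_k(0)\le\Lambda(\theta).
\]
Hence $\Lambda(\theta)\le\theta\Lambda(1)$ for $\theta\ge1$. This is (\ref{copula}) for systems, and the general case follows by approximation.

For $u\le v$, take $p\equiv\Phi(v)$ and $\theta=\log\Phi(u)/\log\Phi(v)$. Then (\ref{copula}) reads $F(u)\ge F(v)^\theta$. Since $F(v)>0$ for large $v$, the ratio in the theorem is finite, and it is nondecreasing.
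\halmos

\subsection{Proof of Corollary \ref{c.slepian}}

Define $Q_N^*(p):=\Phi^{-1}(p^{1/N})$ for real $N>0$. Choose $N$ so that $Q(p)=Q_N^*(p)$. By Slepian's inequality $N\le n$. By Theorem \ref{th.exact}, $F(v)\le\Phi(v)^N$ for $v\ge Q(p)$, so $Q(q)\ge Q_N^*(q)$. Since $Q_N^*\le Q_n^*$ and $w$ is nonincreasing,
\[
 (Q_N^*)'=\frac{w(Q_N^*)}{J}\ge\frac{w(Q_n^*)}{J}=(Q_n^*)' .
\]
Integration over $[p,q]$ gives the first claim. The second follows from
\begin{equation}\label{varq}
 \var M=\iint_{0<p<q<1}(Q(q)-Q(p))^2\,dp\,dq .
\end{equation}
\halmos

\subsection{Proof of Theorem \ref{th.main}}

Let $\varepsilon(u)$ be the supremum of $(f(0)/u'-J(F(0)))^+$ over all $u'\ge u$ and all systems with $\max_kh_k\le u'$. This function is nonincreasing. It is at most $2$ on $[1,\infty)$ by Lemma \ref{l.naz}, and it tends to $0$ by Lemma \ref{l.key}.

Suppose that $S=\{t_1,\dots,t_n\}$ and $X$ is nondegenerate. The density of $\max(X+\mu)$ at $u$ equals $f(0)$ for the system with $h_k=u-\mu(t_k)\le u$. Hence
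\[
 F(u_2)-F(u_1)\le\int_{u_1}^{u_2}u\big(J(F(u))+\varepsilon(u)\big)\,du,\qquad1\le u_1<u_2 .
\]
By approximation and dominated convergence this holds for all $X$ and $\mu$. It implies the Lipschitz property and (\ref{diff}).

To prove (\ref{int}), take any sequence of such functions $F_n$ and any $u_n\to\infty$. The functions $y\mapsto F_n(u_n+y/u_n)$ are uniformly Lipschitz on compact subsets of $[0,\infty)$. By (\ref{diff}), each subsequential limit $G$ satisfies $G'\le J(G)$ almost everywhere. Thus $-\log\log(1/G)$ has derivative at most $1$ where $0<G<1$. In particular $G$ can neither leave $0$ nor reach $1$ in finite time. It follows that $G(y)\le G(0)^{\exp(-y)}$, which proves (\ref{int}).
\halmos

\subsection{Proof of Theorem \ref{th.gumbel}}

Put $d_n(p,q):=u_n(Q_n(q)-Q_n(p))$ and $d(p,q):=\log(\log p/\log q)$. The latter is the corresponding quantile spacing of $\mathcal G$.

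{\it Part (i).} The Gaussian Poincar\'e inequality gives $\var M_n\le1$, so $u:=Q_n(p)=u_n+O(1)$. Let $0<y<d(p,q)$, that is, $p^{\exp(-y)}<q$. By (\ref{int}), $\pr(M_n\le u+y/u)<q$ for large $n$. Hence $Q_n(q)-Q_n(p)\ge y/u$, and (i) follows.

{\it Part (ii).} Apply Fatou's lemma and (i) to (\ref{varq}) and to
\begin{equation}\label{probq}
 \pr(u_n|M_n-M_n'|>c)=2\iint_{0<p<q<1}1_{\{d_n(p,q)>c\}}\,dp\,dq .
\end{equation}
The resulting bounds are the values for $\mathcal G$. These are $\var\,\mathcal G=\pi^2/6$ and $1-\tanh(c/2)$, because the difference of two independent Gumbel variables is logistic.

{\it Part (iii).} Necessity is clear from the last sentence. Conversely, if $d_n\to d$ pointwise, then $u_n(M_n-Q_n(1/e))$ converges in law to $\mathcal G$. Otherwise, by (i), there are $p_0<q_0$ and $\delta>0$ such that
\[
 d_n(p_0,q_0)\ge d(p_0,q_0)+\delta
\]
along a subsequence. Splitting $[p_0,q_0]$ into finitely many parts, decreasing $\delta$ and passing to a further subsequence, we may assume that $d(p_0,q_0)<c$. Spacings are additive, so by (i)
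\[
 \liminf d_n(p,q)\ge d(p,q)+\delta\quad\mbox{for all }p<p_0,\ q>q_0 .
\]
The pairs in this rectangle with $c-\delta<d(p,q)<c$ form a set of positive area. Fatou's lemma in (\ref{varq}) and (\ref{probq}) now shows that both inequalities in (ii) are strict along the subsequence. So either of the two limit relations in (iii) forces $d_n\to d$.
\halmos

\subsection{Proof of Corollary \ref{c.nazarov}}

{\it Upper bound.} Dividing each $\xi_k$ by its standard deviation does not increase the shift $\delta$. By approximation, it is enough to bound $f(0)$ over all systems of $n$ vectors. Let $u=\sqrt{2\log n}$. The indices with $h_k>u$ contribute at most $n\phi(u)<1$ to $f(0)$. Deleting them can only increase the remaining terms $f_k(0)$. By the definition of $\varepsilon$,
\[
 f(0)\le u\big(e^{-1}+\varepsilon(u)\big)+1 .
\]

{\it Lower bound.} For independent variables and $n\Psi(x)=1$, the density of the maximum at $x$ is $n\phi(x)\Phi(x)^{n-1}\sim\sqrt{2\log n}/e$.
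\halmos

\subsection{Proof of Theorem \ref{th.random}}

Write $m=m(u)$ and $P_u(t):=\pr(\sup_{s\in[0,t]}X(s)>u)$. By stationarity,
\begin{equation}\label{union}
 P_u(t)\le(t+1)P_u(1).
\end{equation}

{\it Part (i).} The Gaussian isoperimetric inequality (see, e.g., \cite{Led}) implies that if $P_u(1)=\Psi(v)$, then $P_{u+\delta}(1)\le\Psi(v+\delta)$ for $\delta\ge0$. Applied at the median of the supremum, it gives $v\ge u-O(1)$, and clearly $v\le u$. Hence
\[
 P_{u+y/u}(1)\le(e^{-y}+o(1))/m\quad\mbox{for each }y\ge0 .
\]
Let $F$ be the distribution function of the supremum over $[0,xm]$. By (\ref{union}), $F(u+y/u)\ge1-xe^{-y}-o(1)$. For $e^y>x$, inequality (\ref{int}) then gives
\[
 \liminf_{u\to\infty}F(u)\ge(1-xe^{-y})^{\exp(y)} .
\]
The right side tends to $e^{-x}$ as $y\to\infty$.

{\it Part (ii).} Fix $\gamma>0$. We claim that, for large $u$,
\begin{equation}\label{unif}
 P_u(xm)\le(1+\gamma)(1-e^{-x})+1/m\quad\mbox{for all }x\ge0 .
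\end{equation}
For $x\le x_0$, with $x_0>0$ small enough, this follows from (\ref{union}). For $x\ge x_0$ it follows from (i), which holds uniformly in $x$ by monotonicity. Substitute $x=T/m$ and take expectations. The term $1/m$ is negligible, because $m\,\E(1-e^{-T/m})\to\E T=\infty$. Under {\bf D2} or {\bf D3}, Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT} gives
\[
 \E(1-e^{-T/m})\sim\Gamma(1-\lambda)\pr(T>m).
\]

{\it Part (iii).} Suppose that (\ref{expo}) fails. By (i), there are $x>\delta>0$ such that $P_u(xm)\le1-e^{-x}-2\delta$ along a sequence $u\to\infty$. By monotonicity, the right side of (\ref{unif}) can then be lowered by $\delta$ on the interval $(x-\delta,x]$. Under {\bf D2},
\[
 \pr\big(T/m\in(x-\delta,x]\big)\sim\big((x-\delta)^{-\lambda}-x^{-\lambda}\big)\pr(T>m).
\]
As $\gamma$ is arbitrary, the bound in (ii) is not an asymptotic equality.

If (\ref{expo}) holds, we argue as in \cite{AD}. The convergence is uniform in $x$ by monotonicity, so for each $x_0>0$,
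\[
 \E P_u(T)\ge(1-o(1))\Big(\E(1-e^{-T/m})-\frac1m\E\min(T,x_0m)\Big).
\]
By Karamata's theorem \cite[Proposition 1.5.8]{BGT}, the subtracted term is asymptotic to $x_0^{1-\lambda}\pr(T>m)/(1-\lambda)$. Letting $x_0\to0$ gives equality in (ii).
\halmos

\end{document}
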